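\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\dens}{\operatorname{dens}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Double recurrence along rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multi-parameter form of Bourgain's double recurrence theorem is false over $\F_p[t]$, $p$ odd, and we determine all families of boxes along which it holds there. It is also false in $\Z^2$ for products of tempered sequences of intervals.
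\end{abstract}

\maketitle

\section{Introduction}

The double recurrence theorem of J.~Bourgain \cite{B} is the bilinear analogue of Birkhoff's ergodic theorem. For an invertible measure preserving transformation $T$ of a probability space and bounded functions $f,g$, it asserts that the averages
$$
\frac1N\sum_{n=1}^N f(T^nx)\,g(T^{-n}x)
$$
converge almost everywhere. M.~Lacey \cite{La} proved maximal inequalities for these averages beyond the range given by H\"older's inequality, and C.~Demeter \cite{De} found a proof of convergence by time-frequency analysis. Variational estimates were obtained by Y.~Do, R.~Oberlin and E.~Palsson \cite{DOP2}, and recently in the sharp range by L.~Becker and P.~Durcik \cite{BD}. All of these results concern one averaging parameter.

The linear theory extends to several parameters. N.~Dunford \cite{Du} and A.~Zygmund \cite{Zy} showed that the ergodic averages of a function in $L^r$, $r>1$, over boxes converge almost everywhere as the shortest side tends to infinity, with no restriction on the ratios of the sides. The corresponding problem for polynomial orbits was taken up by Bourgain, M.~Mirek, E.~Stein and J.~Wright \cite{BMSW}, and a complete solution is given in \cite{HKLMSW}. The paper \cite{BMSW} also puts forward the multilinear problem, a multi-parameter version of the conjecture of V.~Bergelson and A.~Leibman \cite{BL}. Its first instance is the question whether the theorem of Bourgain and the theorem of Dunford and Zygmund have a common extension.

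For singular integrals, a second parameter is known to be incompatible with modulation invariance. C.~Fefferman \cite{F} used the function $e^{ixy}$ to show that Carleson's theorem fails for rectangular partial sums. C.~Muscalu, J.~Pipher, T.~Tao and C.~Thiele \cite{MPTT} used it to show that the tensor square of the bilinear Hilbert transform is unbounded. These examples add up contributions from many scales of a kernel which is not integrable, and so they do not apply to averages. Indeed, double averages of bounded functions are uniformly bounded, and they converge in norm along every F{\o}lner sequence, see \cite{W}, \cite{ZK}.

We show here that almost everywhere convergence fails nevertheless. Over the ring $\F_p[t]$, where the intervals $[1,N]$ are replaced by the groups of polynomials of bounded degree, we answer the question completely. Convergence holds along a family of boxes exactly when the large boxes of the family can be arranged in finitely many nested sequences. In $\Z^2$ we obtain divergence for rectangles $I_k\times I_l$, where the intervals $I_k$ are tempered in the sense of \cite{Li}, so that the linear theorem is valid. The distance of $I_k$ from the origin may exceed its length by a factor tending to infinity as slowly as we please. We do not decide the case of the rectangles $[1,N]\times[1,M]$ in $\Z^2$, which is the one in the literal statement of the conjecture.

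\section{The main theorems, applications, and outline of the proof}

\subsection{Double averages with several parameters}

Let $\Gamma$ be a countable abelian group. A \emph{$\Gamma$-system} is a probability space $(X,\mu)$ with a measure preserving action $(T^y)_{y\in\Gamma}$. We write $\E_{y\in R}$ for the average over a finite nonempty set $R$, and
$$
A_R(f,g)(x)=\E_{y\in R}\,f(T^yx)\,g(T^{-y}x).
$$
The notation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$.

\begin{definition}
A sequence $(F_k)$ of finite subsets of $\Gamma$ is a \emph{F{\o}lner sequence} if $|(F_k+y)\triangle F_k|=o(|F_k|)$ for each $y\in\Gamma$. It is \emph{tempered} if $|F_k-\bigcup_{j<k}F_j|\le C|F_k|$ with $C$ independent of $k$.
\end{definition}

For comparison we recall the linear theorem. It follows by iterating the maximal inequality of E.~Lindenstrauss \cite{Li} as in \cite{Du}, \cite{Zy}, and it is not needed for the proofs of our two theorems.

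\begin{theorem}[Linear averages]\label{linear}
Let $(F_k)$ be a tempered F{\o}lner sequence in $\Gamma$ and let $r>1$. For every $\Gamma^d$-system and every $f\in L^r$, the averages of $f(T^yx)$ over $y\in F_{k_1}\times\dots\times F_{k_d}$ converge almost everywhere as $\min_j k_j\to\infty$.
\end{theorem}

Fix an odd prime $p$ and an integer $d\ge2$. Let $V_m\subset\F_p[t]$ be the additive group of polynomials of degree less than $m$. These groups form a tempered F{\o}lner sequence. For $k\in\N^d$ put
$$
G_k=V_{k_1}\times\dots\times V_{k_d},\qquad \min k=\min_j k_j .
$$
We order $\N^d$ coordinatewise, which corresponds to inclusion of the boxes $G_k$. A \emph{chain} is a totally ordered set, and an \emph{antichain} is a set of pairwise incomparable elements.

\begin{theorem}[Main theorem]\label{main}
Let $\Sigma\subset\N^d$ be a set on which $\min k$ is unbounded. The following are equivalent.
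\begin{enumerate}
\item[(i)] For every $\F_p[t]^d$-system and all $f,g\in L^\infty$, the averages $A_{G_k}(f,g)$ converge almost everywhere as $\min k\to\infty$ with $k\in\Sigma$.
\item[(ii)] For some $a$, the set $\{k\in\Sigma:\min k\ge a\}$ is a finite union of chains.
\end{enumerate}
If \textup{(ii)} fails, there are an ergodic system and a measurable set $S$ for which the averages $A_{G_k}(1_S,1_S)$, $k\in\Sigma$, diverge at every point.
\end{theorem}

In particular, (i) fails for $\Sigma=\N^2$. A condition of the form (ii) appears in the theorem of A.~Stokolos \cite{St} on differentiation by rectangles. There it governs the behavior of linear averages on $L^1$, while here it is already necessary for indicator functions.

We turn to the integers. Let $(r_k)_{k\ge1}$ be a nondecreasing sequence of integers with $r_1=2$ which takes each value $\Delta\ge2$ at least $\Delta$ times. Such a sequence can tend to infinity arbitrarily slowly. Define
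\begin{equation}\label{intervals}
v_0=1,\qquad v_k=r_1r_2\cdots r_k,\qquad I_k=\Z\cap(v_k,\,v_k+v_{k-1}].
\end{equation}
Thus $I_k\subset[1,(r_k+1)|I_k|]$. All earlier intervals lie in $[1,2|I_k|]$, so $(I_k)$ is a tempered F{\o}lner sequence with constant $3$. Averages over such intervals are among the moving averages studied by A.~Bellow, R.~Jones and J.~Rosenblatt \cite{BJR}.

\begin{theorem}\label{integer}
For every sequence \eqref{intervals} there are an ergodic $\Z^2$-system and a measurable set $S$ such that $A_{I_k\times I_l}(1_S,1_S)$ diverges almost everywhere as $\min(k,l)\to\infty$.
\end{theorem}

\subsection{Two applications}

In Theorem \ref{linear} the boxes may have any eccentricity. For double averages no growth of the eccentricity can be allowed.

\begin{corollary}
Let $\varphi:\N\to\N$ be nondecreasing and let
$$
\Sigma=\{(k,l)\in\N^2:\ |k-l|\le\varphi(\min(k,l))\}.
$$
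Then statement \textup{(i)} of Theorem \ref{main} holds if and only if $\varphi$ is bounded.
\end{corollary}

Indeed, if $\varphi$ is bounded, then $\Sigma$ lies on finitely many diagonals. If it is not, then for each $K$ and all large $n$ the set $\Sigma$ contains the antichain $\{(n+i,n-i):1\le i\le K\}$.

Our second application shows that the validity of Birkhoff's theorem along a F{\o}lner sequence does not imply that of Bourgain's.

\begin{corollary}
There is a F{\o}lner sequence of rectangles in $\Z^2$ along which the ergodic averages converge almost everywhere in every system and for every $f\in L^r$, $r>1$, but along which the double averages of some indicator function diverge almost everywhere.
\end{corollary}

To see this, list in order the rectangles of the finite families $\cR_1,\cR_2,\dots$ constructed in Section \ref{secZ}, and apply Theorem \ref{linear}.

\subsection{Outline of the proof}

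Section \ref{secchain} contains the implication from (ii) to (i). We prove a variation inequality for double averages over nested finite groups by telescoping a cubic energy.

The converse is proved in Section \ref{secanti}. The double average of the indicator of a set at a point measures how symmetric the set is about that point. We alternate two operations on sets. The first joins a set to its mirror image, which creates one center of symmetry. The second translates copies of the set by amounts which depend quadratically on their position. The quadratic map is chosen so that different boxes see the center of symmetry in different places, and every point is a center for one of the boxes. Both operations rearrange copies of the previous set by translations and point reflections. They therefore preserve the oscillation produced at earlier stages and can be repeated indefinitely.

In Section \ref{secZ} we carry out this scheme in $\Z^2$, where the quadratic map has to be chosen differently and rounding errors have to be absorbed.

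\section{Convergence along chains}\label{secchain}

Estimates of the kind proved here were obtained for a dyadic model by time-frequency analysis in \cite{DOP1}. We need a bound which is uniform in the indices of the subgroups, and we give a direct argument. It follows the telescoping method of V.~Kova\v c \cite{K}. To our recollection, a cubic energy together with a dual function that varies with the scale is also used in recent work on the maximal triangular Hilbert transform. We claim no novelty for the method of this section.

For a function $a$ on a finite abelian group $G$ we write $\widehat a(\chi)=\E_G\,a\overline\chi$. Vectors in $\C^3$ carry the Euclidean norm.

\begin{lemma}\label{local}
Let $G$ be a finite abelian group of odd order and let $a,b,c:G\to\C$. Put $u=(a,b,c)$ and $U(\chi)=(\widehat a(\chi),\widehat b(\chi),\widehat c(\chi^{-2}))$. Then
$$
\Big|\E\,abc-\sum_\chi\widehat a(\chi)\widehat b(\chi)\widehat c(\chi^{-2})\Big|
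\lesssim \E|u|^3-\sum_\chi|U(\chi)|^3 .
$$
\end{lemma}

\begin{proof}
Neither side changes if we replace $(a,b,c)$ by $(a\overline\chi_0,b\overline\chi_0,c\chi_0^2)$. We may therefore assume that $|U(\chi)|$ is largest at the trivial character. Let $m=\E u=U(1)$ and $w=u-m$. The map $\chi\mapsto\chi^{-2}$ is a bijection, so
$$
\sum_\chi|U(\chi)|^2=\E|u|^2,\qquad \sum_{\chi\ne1}|U(\chi)|^2=\E|w|^2 .
$$
Set $D=\E\,|w|^2(|m|+|w|)$. Since $\E w=0$, we have $|\E\,abc-m_1m_2m_3|\lesssim D$. The nontrivial characters contribute at most $\sum_{\chi\ne1}|U(\chi)|^3\le|m|\,\E|w|^2$. Thus the left side of the asserted inequality is $O(D)$.

By Young's inequality $|m||u|^2\le\frac13|m|^3+\frac23|u|^3$, the right side is at least
$$
\E|u|^3-|m|\,\E|u|^2\ge\tfrac13\big(\E|u|^3-|m|^3\big).
$$
The second derivative of $\theta\mapsto|m+\theta w|^3$ is at least $3|m+\theta w||w|^2$. Taylor's formula and $\E w=0$ give
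$$
\E|u|^3-|m|^3\ge3\,\E\,|w|^2\int_0^1(1-\theta)|m+\theta w|\,d\theta\gtrsim D,
$$
because the integral defines a norm of $(m,w)\in\C^6$.
\end{proof}

\begin{proposition}\label{variation}
Let $H_1\subset H_2\subset\cdots$ be finite subgroups of $\Gamma$ of odd order. Let $|f|,|g|\le1$ on a $\Gamma$-system and write $A_n=A_{H_n}(f,g)$. Then for every $J\ge1$,
\begin{equation}\label{var}
\int_X\ \sup_{n_0\le\dots\le n_J}\ \sum_{j=1}^J|A_{n_{j-1}}-A_{n_j}|\,d\mu\lesssim J^{1/2}.
\end{equation}
In particular, $A_n$ converges almost everywhere.
\end{proposition}

\begin{proof}
For a character $\chi$ of $H_n$ let $P_\chi f=\E_{y\in H_n}\overline{\chi(y)}\,f\circ T^y$. Then $f=\sum_\chi P_\chi f$, and $P_\chi f\circ T^y=\chi(y)P_\chi f$ for $y\in H_n$. Moreover, pointwise,
\begin{equation}\label{parseval}
\sum_{\chi\in\widehat{H_n}}|P_\chi f|^2=\E_{y\in H_n}|f\circ T^y|^2 .
\end{equation}
It follows that $A_n=\sum_\chi P_\chi f\,P_\chi g$, and for bounded $h$ we have
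$$
\Lambda_n(h):=\int A_nh\,d\mu=\sum_{\chi\in\widehat{H_n}}\int P_\chi f\,P_\chi g\,P_{\chi^{-2}}h\,d\mu .
$$
Define the energy
$$
\cE_n(h)=\sum_{\chi\in\widehat{H_n}}\int\big(|P_\chi f|^2+|P_\chi g|^2+|P_{\chi^{-2}}h|^2\big)^{3/2}\,d\mu .
$$

We first vary $n$. Fix $x\in X$, a character $\chi$ of $H_n$, and an extension $\chi'$ of $\chi$ to $H_{n+1}$. The functions
\begin{gather*}
a(y)=\overline{\chi'(y)}\,P_\chi f(T^yx),\qquad b(y)=\overline{\chi'(y)}\,P_\chi g(T^yx),\\
c(y)=\chi'(y)^2\,P_{\chi^{-2}}h(T^yx)
\end{gather*}
are well defined on $H_{n+1}/H_n$. For a character $\eta$ of this quotient, the vector $U(\eta)$ of Lemma \ref{local} is the value at $x$ of
$$
\big(P_{\chi'\eta}f,\ P_{\chi'\eta}g,\ P_{(\chi'\eta)^{-2}}h\big).
$$
Each character of $H_{n+1}$ arises exactly once as $\chi'\eta$. We apply the lemma, sum in $\chi$ and integrate in $x$ to obtain
\begin{equation}\label{step}
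|\Lambda_n(h)-\Lambda_{n+1}(h)|\lesssim\cE_n(h)-\cE_{n+1}(h).
\end{equation}

Next we vary $h$. If $|h|,|h'|\le\tau\le1$, then
\begin{equation}\label{stable}
0\le\cE_n(h)\le3^{3/2},\qquad|\cE_n(h)-\cE_n(h')|\lesssim\tau\|h-h'\|_1 .
\end{equation}
The first bound follows from \eqref{parseval}. For the second, differentiate along $h_\theta=h+\theta(h'-h)$. The derivative is bounded by
$$
3\int\sum_\chi\big|(P_\chi f,P_\chi g,P_{\chi^{-2}}h_\theta)\big|\,|P_{\chi^{-2}}h_\theta|\,|P_{\chi^{-2}}(h'-h)|\,d\mu .
$$
The last factor is at most $\E_{y\in H_n}|h'-h|\circ T^y$. The sum over $\chi$ of the product of the other two is at most $\sqrt3\,\tau$, by the Cauchy--Schwarz inequality and \eqref{parseval}. This proves \eqref{stable}.

By monotone convergence it suffices to bound the sum in \eqref{var} for measurable choices $n_0(x)\le\dots\le n_J(x)\le N$. Choose measurable unimodular $\varepsilon_j(x)$ with $\varepsilon_j(A_{n_{j-1}}-A_{n_j})\ge0$. Put $h_n(x)=\tau\varepsilon_j(x)$ if $n_{j-1}(x)\le n<n_j(x)$, and $h_n(x)=0$ if there is no such $j$. Then $\sum_{n\ge2}|h_n-h_{n-1}|\le2J\tau$. By \eqref{step} and \eqref{stable},
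\begin{align*}
\tau\int\sum_{j=1}^J|A_{n_{j-1}}-A_{n_j}|\,d\mu
&=\sum_{n<N}\big(\Lambda_n(h_n)-\Lambda_{n+1}(h_n)\big)\\
&\lesssim\cE_1(h_1)+\sum_{2\le n<N}|\cE_n(h_n)-\cE_n(h_{n-1})|\lesssim1+J\tau^2 .
\end{align*}
The choice $\tau=J^{-1/2}$ gives \eqref{var}.

At a point where every tail of $(A_n)$ has diameter greater than $\lambda>0$, the integrand in \eqref{var} is at least $J\lambda$. The set of such points has measure $O(\lambda^{-1}J^{-1/2})$ for every $J$, and so it is null.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
We may discard those chains on which $\min k$ is bounded. Each remaining chain gives an increasing sequence of subgroups of odd order which exhausts $\F_p[t]^d$. By Proposition \ref{variation}, the averages converge almost everywhere along it. Given two such chains, we can pick elements alternately from each to form a third one. Hence the finitely many limits agree almost everywhere, and (i) follows.
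\end{proof}

\section{Divergence along antichains}\label{secanti}

In this section and the next we work with subsets of the group itself. For $E\subset\Gamma$, $x\in\Gamma$ and a finite set $R\subset\Gamma$, write
$$
A_RE(x)=\E_{y\in R}\,1_E(x+y)\,1_E(x-y).
$$

\begin{definition}
Let $\cR$ be a finite family of finite subsets of $\Gamma$ and let $\lambda>0$. The set $E$ is \emph{$(\cR,\lambda)$-oscillating} at $x$ if
$$
\max_{R\in\cR}A_RE(x)-\min_{R\in\cR}A_RE(x)\ge\lambda .
$$
\end{definition}

This property depends only on the restriction of $E$ to the sets $x\pm R$, $R\in\cR$. It is preserved when the same translation or point reflection is applied to $E$ and to $x$, because
\begin{equation}\label{invariance}
A_R(z+E)(z+x)=A_RE(x)=A_R(z-E)(z-x).
\end{equation}
Note that \eqref{invariance} does not require $R$ to be symmetric.

Our systems will live on the compact space $\Omega=\{0,1\}^\Gamma$ of subsets of $\Gamma$, with
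\begin{equation}\label{shift}
T^y\omega=\omega-y,\qquad S=\{\omega\in\Omega:0\in\omega\}.
\end{equation}
Then $A_R(1_S,1_S)(\omega)=A_R\omega(0)$. The set of all $\omega$ which are $(\cR,\lambda)$-oscillating at $0$ is both open and closed.

For the rest of this section let $\Gamma=\F_p[t]^d$ and assume that (ii) fails. Write $B_a=V_a^d$, and put
$$
\delta=p^{-4},\qquad\lambda=\frac{\delta}{12p}.
$$

\begin{lemma}\label{ramsey}
For all $a$ and $K$ there are $k^1,\dots,k^K\in\Sigma$ with $\min k^i>a$ such that one coordinate of $k^i$ is strictly increasing in $i$ and another is strictly decreasing.
\end{lemma}

\begin{proof}
By Dilworth's theorem \cite{Di}, a partially ordered set whose antichains have bounded size is a finite union of chains. So $\{k\in\Sigma:\min k>a\}$ contains arbitrarily large antichains. Enumerate such an antichain and color each pair of indices by the signs of the $d$ coordinate differences. Ramsey's theorem gives a subsequence of length $K+1$ on which each coordinate is constant or strictly monotone. Its terms are incomparable, so both directions of monotonicity occur.
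\end{proof}

The next lemma is the inductive step of the construction.

\begin{lemma}\label{ffstep}
Let $E\subset B_a$ have density $\delta$ in $B_a$. There are $b>a$, a set $F\subset B_b$, and a finite family $\cR$ of boxes $G_k\subset B_b$ with $k\in\Sigma$ and $\min k>a$, with the following properties.
\begin{enumerate}
\item The intersection of $F$ with each coset of $B_a$ in $B_b$ is a translate of $E$ or of $-E$.
\item The set $F$ is $(\cR,\lambda)$-oscillating at every point of $B_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first create a center of symmetry. Write $B=B_{a+1}=B_a\times\F_p^d$. Choose signs $\varepsilon(u)$, $u\in\F_p^d$, with $\varepsilon(-u)=-\varepsilon(u)$ for $u\ne0$, and let
$$
E'=\bigcup_{u\in\F_p^d}(\varepsilon(u)E)\times\{u\},\qquad\Psi(w)=A_BE'(w),\quad w\in B .
$$
The sets $E'$ and $-E'$ agree outside the fiber $u=0$. Also, since $p$ is odd, $(w,z)\mapsto(w+z,w-z)$ is a bijection of $B^2$. Hence
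\begin{equation}\label{psi}
\Psi\ge0,\qquad\Psi(0)\ge\delta/2,\qquad\E_{w\in B}\Psi(w)=\delta^2 .
\end{equation}

We now move the center. Enumerate $B=\{z_1,\dots,z_K\}$ and take $k^1,\dots,k^K$ from Lemma \ref{ramsey}, with $\min k^i>a+1$. To fix notation, suppose that $k^i_1$ increases and $k^i_2$ decreases. Let $\cR=\{G_{k^i}:1\le i\le K\}$, and choose $b$ so that $B_b$ contains all these boxes. For $x=(x_1,\dots,x_d)\in B_b$, let $\alpha_i(x)$ be the coefficient of $t^{k^i_1-1}$ in $x_1$, and let $\beta_i(x)$ be the coefficient of $t^{k^i_2-1}$ in $x_2$. These linear forms vanish on $B$. Let $\pi:B_b\to B$ be the truncation of polynomials, and define
$$
P(x)=\pi(x)+\sum_{j=1}^K\alpha_j(x)\beta_j(x)\,z_j\in B,\qquad F=P^{-1}(E').
$$
For $z\in B$ we have $P(x+z)=P(x)+z$. So $F$ meets each coset of $B$ in a translate of $E'$, and (1) follows.

On $G_{k^i}$, the form $\alpha_j$ vanishes for $j>i$ and the form $\beta_j$ vanishes for $j<i$. The pair $(\alpha_i,\beta_i)$ is uniformly distributed in $\F_p^2$. Therefore
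$$
P(x+y)+P(x-y)=2P(x)+2\alpha_i(y)\beta_i(y)\,z_i,\qquad y\in G_{k^i}.
$$
In the definition of $A_{G_{k^i}}F(x)$ we replace $y$ by $y+z$ and average first over $z\in B\subset G_{k^i}$. With $w=P(x)$, this gives
\begin{equation}\label{key}
A_{G_{k^i}}F(x)=M(z_i),\qquad\text{where}\quad M(z)=\E_{\alpha,\beta\in\F_p}\Psi(w+\alpha\beta z).
\end{equation}
It remains to show that $\max_BM-\min_BM\ge\lambda$. Note that $M(0)=\Psi(w)$.

Suppose that $\Psi(w)\le\delta/(4p)$. Keeping only the terms with $\alpha\beta=1$, we get from \eqref{psi}
$$
M(-w)\ge\frac{p-1}{p^2}\cdot\frac\delta2\ge\frac\delta{3p}\ge M(0)+\lambda .
$$
Suppose instead that $\Psi(w)>\delta/(4p)$. For $\alpha\beta\ne0$ the mean of $\Psi(w+\alpha\beta z)$ over $z\in B$ is $\delta^2$, which is at most $\delta/(16p)$. Thus
$$
M(0)-\E_{z\in B}M(z)=\Big(1-\frac1p\Big)^2\big(\Psi(w)-\delta^2\big)\ge\frac49\cdot\frac{3\delta}{16p}=\lambda .
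$$
This proves (2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Start from $a_0=4$ and any $E_0\subset B_{a_0}$ of density $\delta$. Property (1) preserves the density, so Lemma \ref{ffstep} can be iterated. We obtain $a_0<a_1<\cdots$, sets $E_n\subset B_{a_n}$, and families $\cR_n$ of boxes $G_k\subset B_{a_n}$ with $k\in\Sigma$ and $\min k>a_{n-1}$.

For $1\le h\le n$, the set $E_n$ meets each coset of $B_{a_h}$ in $B_{a_n}$ in a translate of $\pm E_h$. By \eqref{invariance}, it is $(\cR_h,\lambda)$-oscillating at every point of $B_{a_n}$.

Let $X\subset\Omega$ consist of the sets which are $(\cR_h,\lambda)$-oscillating at every point of $\Gamma$ for every $h\ge1$. It is closed and invariant. It contains every limit point of $(E_n)$, so it is nonempty. Hence $X$ carries an ergodic invariant probability measure. With $S$ as in \eqref{shift}, at each point of $X$ the averages $A_R(1_S,1_S)$, $R\in\cR_h$, vary by at least $\lambda$ for every $h$. They therefore diverge everywhere on $X$.
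\end{proof}

\section{The case of the integer lattice}\label{secZ}

The digits of an integer are not additive, so the quadratic map of Lemma \ref{ffstep} is not available in $\Z^2$. We use a multiple of the single product $x_1x_2$ in its place. This product is nearly constant on $I_k\times I_l$, and its value can be adjusted through the choice of $(k,l)$.

In this section $\Gamma=\Z^2$, $e=(1,1)$ and $\lambda=10^{-4}$. A set is \emph{periodic} if it is invariant under a subgroup of finite index. For a periodic set $E$ we denote its density by $\dens E$. We write $\theta(E,\cR)$ for the density of the points at which $E$ is $(\cR,\lambda)$-oscillating, and we put
$$
\Psi_E(w)=\dens\big(E\cap(w-E)\big).
$$

\subsection{Centers of symmetry}

Because of rounding we shall need three adjacent centers of symmetry.

\begin{definition}
A set $E\subset\Z^2$ is \emph{centered} if it is invariant under $q_1\Z\times q_2\Z$ for some coprime $q_1,q_2$, and $\Psi_E(je)\ge\frac13\dens E$ for $j=0,1,2$.
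\end{definition}

\begin{lemma}\label{center}
Let $F$ be periodic, let $\cR_1,\dots,\cR_m$ be finite families of rectangles, and let $\epsilon>0$. There is a centered set $E$ with $|\dens E-\dens F|<\epsilon$ and $\theta(E,\cR_h)>\theta(F,\cR_h)-\epsilon$ for $h\le m$.
\end{lemma}

\begin{proof}
Let $D>11$ be a large prime, and put $q_1=6D+11$ and $q_2=D$. For $j=0,1,2$ let
$$
F_j=\big(F\cap[1,D]^2\big)+(j(D+3),0),
$$
and define
$$
E=\bigcup_{j=0}^2\big(F_j\cup(je-F_j)\big)+\big(q_1\Z\times q_2\Z\big).
$$
The six sets $F_j$ and $je-F_j$ lie in six $D\times D$ squares. The horizontal projections of these squares are disjoint subsets of $[-3D-4,3D+6]$, an interval of $q_1$ integers. Hence the squares and their translates by $q_1\Z\times q_2\Z$ are pairwise disjoint, and they cover $\Z^2$ up to a set of density $O(1/D)$.

For each $j$, the translates of $F_j\cup(je-F_j)$ make up one third of $E$ and are contained in $je-E$. So $E$ is centered.

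On each of the squares, $E$ is the image of $F\cap[1,D]^2$ under a translation or a point reflection. Suppose that all rectangles of the given families lie in $[-\rho,\rho]^2$. The points within distance $\rho$ of the boundary of a square have density $O(\rho/D)$. The remaining assertions now follow from \eqref{invariance} and the periodicity of $F$ when $D$ is large.
\end{proof}

\subsection{Moving the centers}

\begin{lemma}\label{move}
Let $E$ be a centered set whose density $\delta$ lies in $(1/200,1/100)$. Let $\cR_1,\dots,\cR_m$ be finite families of rectangles, let $\epsilon>0$, and let $N\in\N$. There are a periodic set $F$ of density $\delta$ and a finite family $\cR$ of rectangles $I_k\times I_l$ with $k,l\ge N$, such that $\theta(F,\cR)=1$ and $\theta(F,\cR_h)>\theta(E,\cR_h)-\epsilon$ for $h\le m$.
\end{lemma}

\begin{proof}
Let $Q=q_1q_2$. Since $q_1$ and $q_2$ are coprime, $e$ generates $\Z^2/(q_1\Z\times q_2\Z)$. We identify this group with $\Z/Q\Z$ so that $e$ corresponds to $1$. Then $\Psi=\Psi_E$ is a nonnegative function on $\Z/Q\Z$ with
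\begin{equation}\label{psiZ}
\Psi(0),\ \Psi(1),\ \Psi(2)\ge\delta/3,\qquad\E\,\Psi=\delta^2 .
\end{equation}
We choose a large multiple $L$ of $Q$, and after that a large integer $\Delta$. Below, $o(1)$ denotes a quantity which tends to zero as $\Delta\to\infty$ with $Q$ and $L$ fixed, uniformly in all other variables.

\smallskip
\emph{The rectangles.} Let $n$ be the index with $r_n=\Delta$ and $r_{n+1}=\Delta+1$. Let $\cR$ consist of
$$
R_i=I_{n+i}\times I_{n-i},\qquad0\le i\le\Delta .
$$
All indices here tend to infinity with $\Delta$. By the hypothesis on $(r_k)$ we have $v_{n+i}=(\Delta+1)^iv_n$ and $v_{n-i}=\Delta^{-i}v_n$, and also $r_{n\pm i}\ge\Delta-1$. Consequently
\begin{equation}\label{product}
\frac{y_1y_2}{v_n^2}=\Big(1+\frac1\Delta\Big)^i+O\Big(\frac1\Delta\Big),\qquad y=(y_1,y_2)\in R_i .
\end{equation}

\smallskip
\emph{The set.} For $z\in\Z^2$ put
$$
P(z)=\beta\Big\lfloor\frac{z_1}L\Big\rfloor\Big\lfloor\frac{z_2}L\Big\rfloor,\qquad\beta=\frac{QL^2}{2v_n^2},
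$$
and let
$$
F=\{z\in\Z^2:\ z+\lfloor P(z)\rfloor e\in E\}.
$$
This set is periodic because $\beta$ is rational. On each square of the $L\times L$ grid it coincides with a translate of $E$. Since $Q$ divides $L$, we get $\dens F=\delta$. With $\rho$ as in the previous proof, we also get $\theta(F,\cR_h)\ge\theta(E,\cR_h)-O(\rho/L)$. It remains to show that $F$ is $(\cR,\lambda)$-oscillating at every point $x\in\Z^2$.

\smallskip
\emph{The averages.} Fix $x$, and for $y\in R_i$ write
$$
a_\pm=\Big\lfloor\frac{x_1\pm y_1}L\Big\rfloor,\qquad b_\pm=\Big\lfloor\frac{x_2\pm y_2}L\Big\rfloor,\qquad P_\pm=P(x\pm y)=\beta a_\pm b_\pm .
$$
The numbers $a_\pm$ change only when $y_1$ passes one of two residue classes modulo $L$, and likewise for $b_\pm$ and $y_2$. So, apart from a proportion $O(Q/L)+o(1)$ of its points, $R_i$ is a disjoint union of $Q\times Q$ squares on which $P_+$ and $P_-$ are constant. On such a square we average over full periods of $E$. It follows that
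\begin{equation}\label{keyZ}
A_{R_i}F(x)=\E_{y\in R_i}\Psi\big(2x+\lfloor P_+\rfloor+\lfloor P_-\rfloor\big)+O(Q/L)+o(1),
\end{equation}
where $2x$ is read in $\Z/Q\Z$.

We use the identity
$$
P_++P_-=\frac\beta2(a_++a_-)(b_++b_-)+\frac\beta2(a_+-a_-)(b_+-b_-).
$$
The integer $a_++a_-$ lies in $(2x_1/L-2,\,2x_1/L]$ and is $L$-periodic in $y_1$. The analogous statement holds for $b_++b_-$. We may thus sort the points $y$ into four classes $\kappa$, some possibly empty, according to their residues modulo $L$, so that the first term on the right equals a constant $\gamma_\kappa$ on class $\kappa$. The proportion of $R_i$ in class $\kappa$ is $\pi_\kappa+o(1)$, where $\sum_\kappa\pi_\kappa=1$. The numbers $\gamma_\kappa$ and $\pi_\kappa$ depend on $x$ but not on $i$.

For the second term we have $a_+-a_-=2y_1/L+O(1)$ and $b_+-b_-=2y_2/L+O(1)$. Together with \eqref{product}, this gives
$$
P_++P_-=\gamma_\kappa+Q\Big(1+\frac1\Delta\Big)^i+o(1)
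$$
for $y\in R_i$ of class $\kappa$.

The numbers $(1+1/\Delta)^i$, $0\le i\le\Delta$, run from $1$ to at least $2$ in steps of at most $3/\Delta$. So if $\Delta$ is large, then for each integer $\sigma\in[Q,2Q)$ there is an index $i(\sigma)$ such that
$$
|P_++P_--\gamma_\kappa-\sigma|<\tfrac14
$$
for all $y\in R_{i(\sigma)}$ of class $\kappa$. For these $y$, the integer $\lfloor P_+\rfloor+\lfloor P_-\rfloor-\sigma$ lies in $(\gamma_\kappa-\frac94,\gamma_\kappa+\frac14)$. Put $m_\kappa=2x+\lfloor\gamma_\kappa+\frac14\rfloor-2\in\Z/Q\Z$. Then the argument of $\Psi$ in \eqref{keyZ} satisfies
\begin{equation}\label{three}
2x+\lfloor P_+\rfloor+\lfloor P_-\rfloor\in m_\kappa+\sigma+\{0,1,2\}.
\end{equation}

\smallskip
\emph{The oscillation.} Choose $\kappa$ with $\pi_\kappa\ge1/4$, and choose $\sigma\equiv-m_\kappa$ modulo $Q$. By \eqref{psiZ}, \eqref{keyZ} and \eqref{three},
$$
\max_iA_{R_i}F(x)\ge\frac\delta{12}-O(Q/L)-o(1).
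$$
On the other hand, for every $\sigma$,
$$
A_{R_{i(\sigma)}}F(x)\le\sum_\kappa\pi_\kappa\sum_{j=0}^2\Psi(m_\kappa+\sigma+j)+O(Q/L)+o(1).
$$
Averaging over the $Q$ values of $\sigma$ gives
$$
\min_iA_{R_i}F(x)\le3\delta^2+O(Q/L)+o(1).
$$
Finally, $\delta/12-3\delta^2>\delta/20>2\lambda$. The error terms are uniform in $x$, so the lemma follows on taking first $L$ and then $\Delta$ large.
\end{proof}

\subsection{Proof of Theorem \ref{integer}}

Start from a periodic set $F_0$ of density $1/150$. Apply Lemma \ref{center} and Lemma \ref{move} alternately, with $N=m$ at the $m$th stage. We obtain periodic sets $F_m$ and finite families $\cR_m$ of rectangles $I_k\times I_l$ with $k,l\ge m$, such that
$$
\frac1{200}<\dens F_m<\frac1{100},\qquad\theta(F_m,\cR_h)>1-2^{-h}\quad(1\le h\le m).
$$
At each stage only finitely many strict inequalities have to be preserved, which is achieved by taking $\epsilon$ small enough.

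Let $\mu_m$ be the uniform probability measure on the finite orbit of $F_m$ in $\Omega$, and let $\mu$ be a weak limit point of these measures. Then $\mu$ is invariant. The set $\Omega_h$ of all $\omega$ which are $(\cR_h,\lambda)$-oscillating at $0$ is open and closed, and $\mu_m(\Omega_h)=\theta(F_m,\cR_h)$. Hence $\mu(\Omega_h)\ge1-2^{-h}$.

By the Borel--Cantelli lemma, $\mu$-almost every $\omega$ belongs to $\Omega_h$ for all large $h$. The same is then true for almost every ergodic component of $\mu$, and we fix one such component. With $S$ as in \eqref{shift}, for almost every $\omega$ and all large $h$ the averages $A_R(1_S,1_S)(\omega)$, $R\in\cR_h$, vary by at least $\lambda$. The rectangles of $\cR_h$ have the form $I_k\times I_l$ with $k,l\ge h$, so the averages diverge almost everywhere. \qed

\medskip

The position of the intervals enters through \eqref{product}. On a rectangle $[1,N]\times[1,M]$ the product $y_1y_2$ is not nearly constant, and this is the reason why the construction does not cover that case.

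\end{document}
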